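\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\AAA}{\mathbb A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Fourier symmetries of solvable spherical subgroups}
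\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M27, 16S32, 17B35}
\keywords{Spherical subgroup, solvable subgroup, normalizer, differential operator, Gelfand--Graev action}

\begin{abstract}
Let $N$ be the unipotent radical of a connected solvable spherical subgroup of a simply connected semisimple group $G$. We describe the algebra of differential operators on $G/N$ by means of difference operators. We decide when two such algebras are isomorphic compatibly with $G$ and with the torus normalizing $N$, and we compute the group of automorphisms compatible with these actions. For maximal unipotent $N$ this gives the Gelfand--Graev action of the Weyl group. In general it gives symmetries that do not come from the normalizer, and isomorphisms between the algebras of non-conjugate subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected semisimple complex algebraic group. A subgroup $H\subset G$ is \emph{spherical} if a Borel subgroup of $G$ acts on $G/H$ with a dense orbit. Avdeev classified the connected solvable spherical subgroups \cite{Av1} and computed their normalizers \cite{Av2}. This determines the $G$-equivariant symmetries of the spaces $G/H$.

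Let $N$ be the unipotent radical of such a subgroup. The algebra $D(G/N)$ of global algebraic differential operators can have more symmetries than the space $G/N$. The basic example is due to Gelfand and Graev. If $N$ is a maximal unipotent subgroup, then the Weyl group acts on $D(G/N)$ and commutes with $G$, although it does not act on $G/N$. For $G=\SL_2$ this action is the Fourier transform on the plane; see \cite{BBP, GR} for the general case. Ginzburg and Kazhdan \cite{GK} explained the action by recovering $D(G/N)$ from its Whittaker reduction. Related constructions are known for parabolic basic affine spaces \cite{Ga, GS} and for Whittaker twists of the basic affine space \cite{GW, Le}.

In this paper we find these symmetries for all connected solvable spherical subgroups. To $N$ we attach a \emph{symbol}, which consists of a Levi subsystem of the root system and several orbits of its coweights, each taken up to sign. We prove that the algebra $D(G/N)$, equipped with the actions of $G$ and of the torus normalizing $N$, determines the symbol up to the Weyl group and is determined by it (Theorem~\ref{thm_iso}). We then compute its automorphism group (Theorem~\ref{thm_aut}). Both results follow from an explicit description of $D(G/N)$ (Theorem~\ref{thm_descr}).

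The answer differs sharply from the one for normalizers. For instance, let $G$ be of type $\mathsf E_8$ and let $N$ be the derived subgroup of a maximal unipotent subgroup. Then $D(G/N)$ has a group $(\ZZ/2\ZZ)^8$ of classes of symmetries, and only the trivial class comes from the normalizer. In $\SL_{4q+1}$ there are $2^q$ pairwise non-conjugate subgroups $N$ whose algebras $D(G/N)$ are equivariantly isomorphic.

\begin{remark}
The idea of recovering an algebra from its Whittaker reduction is taken from \cite{BF, GK}, and our Theorem~\ref{thm_descr} for maximal unipotent $N$ is a form of the main result of \cite{GK}. Proposition~\ref{prop_descent} is a variant of the full faithfulness of Soergel's functor on deformed category $\cO$; compare \cite{Fi}. The shape of the answer was suggested by the abelianized description of Coulomb branches \cite{BFN} and by the role of Weyl translates of colors in \cite{Sa, BZSV}. The proofs do not use these last three works. We do not treat non-solvable spherical subgroups, nor isomorphisms that fail to respect the normalizing torus.
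\end{remark}

Notation is fixed in \S\,\ref{sect_not}, and \S\,\ref{sect_prel} contains what we need about solvable spherical subgroups. The theorems are stated in \S\,\ref{sect_res}, together with examples. Auxiliary facts on Verma modules are gathered in \S\,\ref{sect_further}. The theorems are proved in \S\,\ref{sect_proof}.

\section{Some notation and conventions}\label{sect_not}

We work over $\CC$. The Lie algebra of a group is denoted by the corresponding German letter. We use the following notation:

$B, B^-$ are opposite Borel subgroups of $G$, with unipotent radicals $U, U^-$ and common maximal torus $T$;

$\mf X(T)$ is the character lattice, and $\langle\,\cdot\,\rangle$ denotes the rational span;

$\Delta\supset\Delta_+\supset\Pi$ are the roots, the positive roots and the simple roots;

$W$ is the Weyl group, and $\rho$ is the half-sum of the positive roots;

$\beta^\vee$ and $s_\beta$ are the coroot and the reflection attached to $\beta\in\Delta$;

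$f_\alpha$, for $\alpha\in\Pi$, is a fixed nonzero vector of $\mf g_{-\alpha}$;

$\cU$ is the enveloping algebra of $\mf g$, and $\mf z$ is its center;

$V$ is a finite-dimensional $G$-module.

\medskip

For a commutative algebra $R$ and $\lambda\in\mf t^*\otimes R$, we write $M_R(\lambda)$ and $\nabla_R(\lambda)$ for the Verma module and the dual Verma module over $R$ with highest weight $\lambda-\rho$. We identify $\mf z$ with $\CC[\mf t^*]^W$ so that it acts on these modules by evaluation at $\lambda$. The symbol $\Hom_{\mf z}$ always refers to morphisms of $\mf z$-bimodules.

A \emph{prime} of a polynomial ring $P$ means a prime ideal $\mf p$ of height one. We write $\pi$ for a generator of $\mf p$.

\section{Preliminaries on connected solvable spherical subgroups}\label{sect_prel}

Every connected solvable subgroup of $G$ is conjugate to a subgroup $H=SN$ with $S\subset T$ and $N\subset U^-$. (We use the Borel subgroup opposite to the one in \cite{Av1, Av2}.) Let $\tau\colon\mf X(T)\to\mf X(S)$ be the restriction map. By \cite[Theorem~1]{Av1}, $H$ is spherical if and only if the weights $-\varphi_1,\dots,-\varphi_m$ of the $S$-module $\mf u^-/\mf n$, listed with multiplicity, are linearly independent. From now on we assume that $H$ is spherical.

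A root $\alpha\in\Delta_+$ is \emph{active} if $\mf g_{-\alpha}\not\subset\mf n$. Let $\Psi_i$ be the set of active roots $\alpha$ with $\tau(\alpha)=\varphi_i$. Let $\Pi_0\subset\Pi$ be the union of the supports of the active roots, $\Delta_0$ the root system with basis $\Pi_0$, and $W_0$ its Weyl group. We need two facts.

(1) The active roots span $\langle\Pi_0\rangle$; see \cite[Lemma~7]{Av1}.

(2) The normalizer $A$ of $N$ in $T$ is the common kernel of the characters $\alpha-\beta$, where $\alpha$ and $\beta$ lie in the same set $\Psi_i$; see \cite[\S\,4]{Av2}.

Replacing $S$ by the identity component $A_0$ of $A$ preserves sphericity and the sets $\Psi_i$. So we assume that $S=A_0$. Then $\Ker\tau\subset\langle\Pi_0\rangle$.

By (1) there are unique elements $\eta_1,\dots,\eta_m$ in the rational span of the coroots of $\Delta_0$ such that
\[
\tau(\gamma)=\sum_i\eta_i(\gamma)\varphi_i\qquad\text{for all }\gamma\in\langle\Pi_0\rangle .
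\]
Thus $\eta_i$ equals $1$ on $\Psi_i$ and $0$ on all other active roots. These functions form Luna's admissible map; compare \cite{Av3}.

Put $Y=U^-/N$. Choose a chain of $S$-stable subalgebras from $\mf n$ to $\mf u^-$, each an ideal of codimension one in the next. Exponentiating weight vectors along this chain gives $\CC[Y]=\CC[z_1,\dots,z_m]$, where $z_i(s^{-1}ys)=\varphi_i(s)z_i(y)$ for $s\in S$. Let $\xi_\alpha$ be the derivation of $\CC[Y]$ defined by $f_\alpha$.

\begin{lemma}\label{lem_xi}
If $\alpha\in\Pi\setminus\Pi_0$, then $\xi_\alpha=0$. If $\alpha\in\Pi_0$, then all $\eta_j(\alpha)$ are integers, and there is an index $i=i(\alpha)$ such that $\eta_i(\alpha)=1$ and $\xi_\alpha$ is a nonzero multiple of $\bigl(\prod_jz_j^{-\eta_j(\alpha)}\bigr)z_i\,\partial/\partial z_i$. Every index $i$ has the form $i(\alpha)$.
\end{lemma}

\begin{proof}
We have $\xi_\alpha=0$ if and only if $\mf n$ contains the ideal of $\mf u^-$ generated by $f_\alpha$. This ideal is the sum of the spaces $\mf g_{-\beta}$ such that $\alpha$ lies in the support of $\beta$. Hence $\xi_\alpha=0$ exactly when $\alpha\notin\Pi_0$.

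The derivation $\xi_\alpha$ is locally nilpotent and has $S$-weight $-\tau(\alpha)$. Since the $\varphi_j$ are independent, it is homogeneous for the $\ZZ^m$-grading. A nonzero homogeneous locally nilpotent derivation of a polynomial ring is a multiple of $\partial/\partial z_i$ by a monomial in the other variables. This gives the stated form. Finally, if an index $i$ did not occur, then $z_i$ would be $U^-$-invariant, which is impossible.
\end{proof}

\section{Formulation of the main results}\label{sect_res}

Put $X=G/N$. The group $G$ acts on $X$ on the left and $A$ acts on the right, so $\mf g$ and $\mf a$ map to $D(X)$. A second subgroup of the same kind is denoted by $N'$, and all objects attached to it carry a prime.

\begin{definition}
An algebra isomorphism $D(X)\to D(X')$ is \emph{admissible} if it is the identity on $\mf g$ and maps $\mf a+\CC$ onto $\mf a'+\CC$. The group of admissible automorphisms of $D(X)$ is denoted by $\Aut D(X)$.
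\end{definition}

Since $X$ is quasi-affine, the center of $D(X)$ is $\CC$. Hence an isomorphism is admissible if and only if it is $G$-equivariant and carries the action of $A_0$ to that of $A_0'$.

\begin{definition}
Put $\cO_i=W_0\eta_i$. The \emph{symbol} of $N$ is $(\Delta_0;\pm\cO_1,\dots,\pm\cO_m)$. An \emph{equivalence} from $N$ to $N'$ consists of an element $w\in W$, a bijection $\sigma\colon\{1,\dots,m\}\to\{1,\dots,m'\}$ and signs $\varepsilon_1,\dots,\varepsilon_m$ such that
\[
w\Delta_0=\Delta_0'\qquad\text{and}\qquad w\cO_i=\varepsilon_i\cO'_{\sigma(i)}\quad\text{for all }i .
\]
The equivalences from $N$ to itself form a finite group in which $W_0$ is normal. The quotient group is denoted by $\mf W(N)$.
\end{definition}

\begin{theorem}\label{thm_iso}
There is an admissible isomorphism $D(G/N)\to D(G/N')$ if and only if there is an equivalence from $N$ to $N'$.
\end{theorem}

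\begin{theorem}\label{thm_aut}
There is an exact sequence
\[
1\longrightarrow A\longrightarrow\Aut D(G/N)\longrightarrow\mf W(N)\longrightarrow1 .
\]
\end{theorem}

To state the description of $D(X)$ we need an algebra of difference operators. Put $\EE=\mf t^*\times\CC^m$, with points $\mu=(\lambda,c)$. We identify $\mf t^*$ with the subspace $c=0$ and let $W_0$ act on the first factor. Consider the set of linear functions
\[
\cN=\{c_i+\zeta\mid 1\le i\le m,\ \zeta\in\cO_i\}
\]
and the lattice
\[
\Lambda=\{\nu\in\mf X(T)\times\CC^m\mid\theta(\nu)\in\ZZ\text{ for all }\theta\in\cN\}.
\]
By Lemma~\ref{lem_xi}, two elements of $\cO_i$ differ by an integral combination of coroots. So in the definition of $\Lambda$ it suffices to use the functions $\theta_i=c_i+\eta_i$. The lattice $\Lambda$ is $W_0$-stable and contains $\Delta_0$. No element of $\cN$ is proportional to another one or to a coroot.

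Let $P=\CC[\EE]$, and let $F$ be its field of fractions. Put
\[
\AAA=\bigoplus_{\nu\in\Lambda}x^\nu P\ \subset\ \AAA_F=\bigoplus_{\nu\in\Lambda}x^\nu F,
\]
with the relations $x^\nu x^{\nu'}=x^{\nu+\nu'}$ and $p(\mu)x^\nu=x^\nu p(\mu+\nu)$. The group $W_0$ acts on $\AAA_F$ and fixes $\mf z\subset P$ pointwise.

A prime $\mf p$ of $P$ is \emph{of type $\beta\in\Delta_+$} if $\beta^\vee$ is congruent to an integer modulo $\mf p$. In this case $n(\nu)$ denotes the integer congruent to $\beta^\vee(\mu+\nu)$. If moreover $\beta\in\Delta_0$, we call $\mf p$ \emph{special}. For special $\mf p$, let $\cT_{\mf p}\subset\AAA_F$ be the right $P_{\mf p}$-module spanned by the elements
\[
x^\nu\qquad\text{and}\qquad\bigl(x^\nu-x^{\nu-n(\nu)\beta}\bigr)\pi^{-1},\qquad\nu\in\Lambda .
\]
Finally, put
\[
d_\nu=\prod_{\theta\in\cN,\ \theta(\nu)>0}\bigl(\theta+\half\bigr)\bigl(\theta+\tfrac32\bigr)\cdots\bigl(\theta+\theta(\nu)-\half\bigr).
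\]

\begin{definition}\label{dfn_W}
The algebra $\cW=\cW(\Delta_0,\cN)$ consists of all $W_0$-invariant elements $a=\sum x^\nu a_\nu$ of $\AAA_F$ such that:

(i) $a\cT_{\mf p}\subset\cT_{\mf p}$ for every special prime $\mf p$;

(ii) $a_\nu\in d_\nu P_{\mf p}$ for all $\nu$ and every non-special prime $\mf p$.
\end{definition}

Let $\psi$ be the character of $\mf u^-$ with $\psi(f_\alpha)=1$ for all $\alpha\in\Pi$, and put $\mf u_\psi=\{f-\psi(f)\mid f\in\mf u^-\}$. Consider the $\cU$-bimodule $V\otimes\cU$, for which $(V\otimes\cU)\otimes_{\cU}M=V\otimes M$. Its \emph{Whittaker reduction} is the $\mf z$-bimodule
\[
K_V=\{y\in(V\otimes\cU)/\mf u_\psi(V\otimes\cU)\mid y\,\mf u_\psi=0\}.
\]
There are natural isomorphisms $K_V\otimes_{\mf z}K_{V'}\simeq K_{V\otimes V'}$; see \S\,\ref{sect_further}. Note that $\Hom_G(V,D(X))$ is the space of bimodule maps $V\otimes\cU\to D(X)$.

\begin{theorem}\label{thm_descr}
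There are linear bijections
\[
\Hom_G(V,D(G/N))\simeq\Hom_{\mf z}(K_V,\cW).
\]
They are natural with respect to morphisms of the bimodules $V\otimes\cU$, take products to products, and take $1$ to the inclusion $\mf z\subset\cW$.
\end{theorem}

\begin{remark}\label{rem_norm}
The $G$-automorphisms of $X$ that normalize $A_0$ form the group $N_G(A_0N)/N$. By \cite[Theorem~3 and Example~2]{Av2}, it is an extension of $(\ZZ/2\ZZ)^r$ by $A$. Here $r$ is the number of simple active roots that are alone in their set $\Psi_i$ and are orthogonal to all other active roots. So the classes in $\mf W(N)$ that come from the normalizer form a subgroup $(\ZZ/2\ZZ)^r$.
\end{remark}

\begin{example}
If $N=U^-$, then $\Delta_0=\varnothing$, $m=0$ and $\cW=D(T)$. We get $\mf W(N)=W$, which is the Gelfand--Graev symmetry.
\end{example}

\begin{example}
Let $N=[U^-,U^-]$. Then $\Delta_0=\Delta$, and the $\eta_i$ are the fundamental coweights. Let $*$ be the involution $-w_0$ of $\Pi$, where $w_0$ is the longest element of $W$. We have $-\cO_i=\cO_{i^*}$. Therefore $\mf W(N)\simeq(\ZZ/2\ZZ)^t$, where $t$ is the number of orbits of $*$ on $\Pi$. If $G$ is simple of rank at least $2$, then $r=0$ in Remark~\ref{rem_norm}. So no nontrivial element of $\mf W(N)$ comes from the normalizer.
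\end{example}

\begin{example}
Fix a partition of $\Pi$ into blocks $I$. Let $N$ be the kernel of the characters of $U^-$ obtained by summing the simple root coordinates over each block. The corresponding coweights are the sums $\eta_I$ of the fundamental coweights over the blocks, and $-W\eta_I=W\eta_{I^*}$.

Take $G=\SL_{4q+1}$. For each $j=1,\dots,q$, use either the three blocks
\[
\{2j-1,2j\},\qquad\{(2j-1)^*\},\qquad\{(2j)^*\}
\]
or their images under $*$. This gives $2^q$ subgroups with the same symbol. By Theorem~\ref{thm_iso}, their algebras of differential operators are admissibly isomorphic.

On the other hand, the simple module with highest weight $\lambda$ occurs in $\CC[G/N]$ with multiplicity $\prod_I\bigl(1+\min_{\alpha\in I}\alpha^\vee(\lambda)\bigr)$; see \cite{AG} or formula~\eqref{eq_rank1} below. For the sum of the fundamental weights numbered $2j-1$ and $2j$, this multiplicity is $2$ or $4$ according to the choice made for $j$. Hence the $2^q$ subgroups are pairwise non-conjugate. Even the $G$-modules $\CC[G/N]$ are pairwise non-isomorphic.
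\end{example}

\section{Further results on Verma modules and Whittaker reduction}\label{sect_further}

For a $\mf g$-module $M$ put $\kappa(M)=M/\mf u_\psi M$. The following is a consequence of Kostant's equivalence between Whittaker modules and $\mf z$-modules; see \cite[\S\,4]{Ko}, \cite[\S\,4]{BF} and \cite[\S\,3.3]{Gi}.

\begin{proposition}\label{prop_Kostant}
The right $\mf z$-module $K_V$ is finitely generated. For every $\mf g$-module $M$, the map $y\otimes v\mapsto y\otimes v$ is an isomorphism $K_V\otimes_{\mf z}\kappa(M)\to\kappa(V\otimes M)$. The same formula defines an isomorphism $K_V\otimes_{\mf z}K_{V'}\to K_{V\otimes V'}$.
\end{proposition}

We use the standard facts on embeddings of Verma modules, Shapovalov elements and the Shapovalov determinant; see \cite[Chapters 4 and 5]{Hu}. We extend $\psi$ to the enveloping algebra of $\mf u^-$.

Let $\lambda\in\mf X(T)$ be regular and dominant, and let $w=s_{\alpha_l}\cdots s_{\alpha_1}$ be a reduced expression. Put
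\[
u_w(\lambda)=f_{\alpha_l}^{n_l}\cdots f_{\alpha_1}^{n_1},\qquad n_j=\alpha_j^\vee(s_{\alpha_{j-1}}\cdots s_{\alpha_1}\lambda).
\]
This element takes the highest vector of $M_\CC(\lambda)$ to a generator of the submodule $M_\CC(w\lambda)$. Such a generator is unique up to a scalar, and $\psi(u_w(\lambda))=1$. So $u_w(\lambda)$ does not depend on the reduced expression.

Let $\beta\in\Delta_+$ and let $n$ be a positive integer. Let $u_{\beta,n}$ be a Shapovalov element. It is a nonzero polynomial function on the hyperplane $\beta^\vee=n$, with values in the enveloping algebra of $\mf u^-$, and its value at $\lambda'$ produces a singular vector of weight $s_\beta\lambda'-\rho$ in $M_\CC(\lambda')$.

Write $\beta=w\gamma$ with $\gamma\in\Pi$. If $\beta\in\Delta_0$, we choose $w\in W_0$ and $\gamma\in\Pi_0$. The points $w\lambda$, where $\lambda\in\mf X(T)$ is regular dominant and $\gamma^\vee(\lambda)=n$, are Zariski dense in the hyperplane. At such a point $M_\CC(ws_\gamma\lambda)\subset M_\CC(w\lambda)$, so that
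\begin{equation}\label{eq_sh}
u_{ws_\gamma}(\lambda)=u\cdot u_w(\lambda),\qquad\psi(u)=1,
\end{equation}
where $u$ produces a singular vector in $M_\CC(w\lambda)$. Thus $u_{\beta,n}(w\lambda)$ is proportional to $u$. In particular, the function $\psi(u_{\beta,n})$ is nonzero.

Now fix a prime $\mf p$ of $P$. Put $O=P_{\mf p}$ and let $k$ be its residue field. Let $\lambda'$ be the sum of the tautological weight $\lambda\in\mf t^*\otimes P$ and an element of $\mf X(T)$. Call $\lambda'$ \emph{reducible} if $\mf p$ is of some type $\beta$ and $\beta^\vee(\lambda')$ is congruent to a positive integer.

\begin{lemma}\label{lem_Verma}
\textup{(a)} The functor $\kappa$ is exact on modules of finite length over $k$ whose composition factors have highest weights of the form $\lambda'-\rho$.

\textup{(b)} If such a module has a dual Verma flag, then $\kappa$ is nonzero on each of its nonzero quotients.

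\textup{(c)} The module $\nabla_O(\lambda')$ is finitely generated, and $\kappa(\nabla_O(\lambda'))$ is free of rank one over $O$. If $v$ is the class of the highest vector, then a generator is $v\pi^{-1}$ when $\lambda'$ is reducible, and $v$ otherwise. The functor $\kappa$ preserves exactness of dual Verma flags over $O$.
\end{lemma}

\begin{proof}
If $\lambda'$ is not reducible, then $M_O(\lambda')=\nabla_O(\lambda')$ and $M_k(\lambda')$ is simple. Suppose $\lambda'$ is reducible. Then $M_k(\lambda')$ contains the simple Verma module $M'=M_k(s_\beta\lambda')$. On each weight space, the Shapovalov determinant vanishes along $\mf p$ to an order equal to the dimension of the corresponding weight space of $M'$. Therefore $M_k(\lambda')/M'$ is simple and $\nabla_O(\lambda')/M_O(\lambda')\simeq M'$.

Verma modules are free of rank one over the enveloping algebra of $\mf u^-$. So $\kappa$ has rank one on them, and its higher derived functors vanish on them. The map $\kappa(M')\to\kappa(M_k(\lambda'))$ is multiplication by $\psi(u_{\beta,n})\ne0$. Hence all derived functors of $\kappa$, including $\kappa$ itself, vanish on $M_k(\lambda')/M'$. This proves (a), and shows that $\kappa(\nabla_k(\lambda'))$ has dimension one.

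A simple quotient of a module with a dual Verma flag is a quotient of one of the modules $\nabla_k(\lambda')$. It is therefore a simple Verma module, which gives (b).

In the reducible case we get an exact sequence $0\to Ov\to\kappa(\nabla_O(\lambda'))\to k\to0$. The middle term is cyclic, since its reduction modulo $\pi$ has dimension one. Hence it equals $Ov\pi^{-1}$. The higher derived functors vanish on $\nabla_O(\lambda')$, because they vanish on $M_O(\lambda')$ and on $M'$. This proves (c).
\end{proof}

Over $F$ all the modules $M_F(\lambda')$ are simple, and they have pairwise different central characters. We need the following special case of \cite[Theorem~5.9]{BG}.

\begin{proposition}\label{prop_BG}
The bimodule of $\mf g$-finite $F$-linear maps $M_F(\lambda)\to M_F(\lambda')$ is nonzero, and its $F$-linear bimodule endomorphisms are scalars.
\end{proposition}

\section{Proof of the main results}\label{sect_proof}

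\subsection{Coordinates on the big cell}
The map $(u,t,y)\mapsto uty$ embeds $U\times T\times Y$ in $X$ as an open subset. Let $X^\circ$ be the part of it where all $z_i$ are nonzero. For $\nu=(\lambda,c)\in\Lambda$, let $x^\nu$ be the function $\lambda(t)^{-1}\prod_iz_i^{\theta_i(\nu)}$. It is $U$-invariant and has weight $\lambda$.

Let $\delta\in\EE$ be the point with first component $\rho$ and with $\theta_i(\delta)=\half$ for all $i$. Let $p\in P$ act by $x^\nu\mapsto p(\nu+\delta)x^\nu$. This identifies $D(X^\circ)$ with $D(U)\otimes\AAA$.

The same variety $X^\circ$ is open in $(G/U^-)\times(\CC^\times)^m$. This gives a second action $\xi\mapsto\xi^0\in D(U)\otimes P$ of $\mf g$, which agrees with the first one on $\mf b$. Consequently $f_\alpha-f_\alpha^0$ commutes with $\mf u$, so it is determined by its values at $u=e$. There $f_\alpha^0$ vanishes and $f_\alpha$ equals $\alpha(t)\xi_\alpha$. We apply Lemma~\ref{lem_xi} and rescale the functions $x^\nu$ by a suitable character of $\Lambda$. We obtain $f_\alpha=f_\alpha^0$ for $\alpha\notin\Pi_0$, and
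\begin{equation}\label{eq_f}
f_\alpha=f_\alpha^0+x^{-\alpha}\bigl(\theta_{i(\alpha)}-\half\bigr)\qquad\text{for }\alpha\in\Pi_0 .
\end{equation}

The weight of $x^\nu$ under $A_0$ is $-\tau(\lambda)+\sum\theta_i(\nu)\varphi_i$. Since $\Ker\tau\subset\langle\Pi_0\rangle$, it vanishes exactly for $\nu\in\langle\Pi_0\rangle$. Thus $\mf a+\CC$ is the space of $W_0$-invariant affine functions on $\EE$. Moreover,
\begin{equation}\label{eq_A}
A=\Hom(\Lambda/\ZZ\Pi_0,\CC^\times).
\end{equation}
Indeed, an element of $A$ commutes with $A_0$, so it multiplies the functions $x^\nu$ by a character of $\Lambda$. By \eqref{eq_f} this character is trivial on $\Pi_0$. Conversely, such a character defines an automorphism of $U\times T\times Y$ commuting with $\mf g$. It extends to a $G$-automorphism of $X$ that takes $eN$ to $tN$ for some $t\in T$, and then $t\in A$.

\subsection{The universal module}
Put $\cM=\CC[U]\otimes\AAA$. This is a faithful left $D(X^\circ)$-module and a right $\AAA$-module. For a $P$-algebra $R$ put $\cM_R=\cM\otimes_PR$. In particular we have $\cM_F$, the localizations $\cM_{\mf p}$, and the fibers $\cM_\mu$ for $\mu\in\EE$. We write $M_R(\mu+\nu)$ and $\nabla_R(\mu+\nu)$ for the modules attached to the first component of $\mu+\nu$.

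Write $\gamma\ge0$ if $\gamma$ is a sum of elements of $\Pi_0$, and grade $\cM$ by $\Lambda$. By \eqref{eq_f}, the action of $\mf g$ can only lower the degree, and it lowers it by elements $\gamma\ge0$. The graded piece $\CC[U]\otimes x^\nu R$, with the action $\xi^0$, is $\nabla_R(\mu+\nu)$. The $\mf u$-invariants of $\cM_R$ are spanned by the highest weight vectors $x^\nu$. Over $F$ the graded pieces are simple Verma modules, so
\begin{equation}\label{eq_dec}
\cM_F=\bigoplus_{\nu\in\Lambda}M_F(\mu+\nu),
\end{equation}
where the summand with index $\nu$ is generated by $x^\nu$.

Let $\alpha\in\Pi_0$ and $i=i(\alpha)$, and suppose that $n=\alpha^\vee(\mu)$ is a positive integer. The vector $f_\alpha^nx^0\in\cM_\mu$ is $\mf u$-invariant, so we can compute it at $u=e$. By \eqref{eq_f} and the equality $\eta_i(\alpha)=1$,
\begin{equation}\label{eq_rank1}
f_\alpha^nx^0=\prod_{j=1}^{n}\bigl(\theta_i(\mu)+\half-j\bigr)\,x^{-n\alpha}
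=\frac{\Gamma(\theta_i(\mu)+\half)}{\Gamma(\theta_i(s_\alpha\mu)+\half)}\,x^{s_\alpha\mu-\mu}.
\end{equation}

Let $E(V)$ be the space of $\AAA_F$-linear $\mf g$-homomorphisms $V\otimes\cM_F\to\cM_F$. Since $V\otimes M_F(\mu)$ is finitely generated, $E(V)=\bigoplus_\nu E(V,\nu)$, where $E(V,\nu)$ consists of the maps that shift the index in \eqref{eq_dec} by $\nu$.

\begin{proposition}\label{prop_operators}
The space $\Hom_G(V,D(X))$ is the set of all $J\in E(V)$ with $J(V\otimes\cM)\subset\cM$.
\end{proposition}

\begin{proof}
A $\mf g$-equivariant map $V\to D(X^\circ)$ is an invariant rational section of a homogeneous vector bundle on $X$. Hence it takes values in $D(X)$. So it suffices to prove the following: if $J$ preserves $\cM$, then $J(v)\in D(U)\otimes\AAA$ for each weight vector $v\in V$.

Filter $\mf D=D(U)\otimes\AAA_F$ by the order in $D(U)$ plus the degree of the rational function. Then $[\mf D_{\le a},\mf D_{\le b}]\subset\mf D_{\le a+b-1}$. Any $\AAA_F$-linear operator $d$ on $\cM_F$ is a locally finite sum of its components $d_\gamma$ of degree $\gamma\in\Lambda$. Call $d$ \emph{bounded by $a$} if all its components lie in $\mf D_{\le a}$.

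For $p\in P$, let $\widehat p$ be the operator that acts on the summand $M_F(\mu+\nu)$ of \eqref{eq_dec} by the scalar $p(\mu+\nu)$. Its components have degrees $-\gamma\le0$, and $\widehat p_0=p$. The Casimir operator is $\Omega=\widehat q$, where $q=|\lambda|^2-|\rho|^2$, and $\Omega\in\mf D_{\le2}$.

Let $\ell\in P$ have degree at most one. The component of degree $-\gamma$ of the equality $[\Omega,\widehat\ell\,]=0$ reads
\[
\widehat\ell_{-\gamma}\cdot\bigl(q(\mu-\gamma)-q(\mu)\bigr)=-\sum_{0<\gamma'\le\gamma}\bigl[\Omega_{-\gamma'},\widehat\ell_{\gamma'-\gamma}\bigr].
\]
For $\gamma\ne0$ the polynomial on the left has degree exactly one. By induction, $\widehat\ell$ is bounded by $1$.

Now let $J'\in E(V,\nu)$ and $d=J'(v)$. The components of $d$ have degrees $\nu-\gamma$ with $\gamma\ge0$. The top component comes from a $\mf g$-homomorphism $V\otimes\nabla_F(\mu)\to\nabla_F(\mu+\nu)$. Compose this homomorphism with evaluation at $e\in U$. The result is a functional that vanishes on almost all weight spaces, so it involves only finitely many derivatives at $e$. By $\mf u$-equivariance, $d_\nu\in\mf D_{\le a}$ for some $a$.

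We have $[\Omega,d]=d\,\widehat\ell$ with $\ell=q(\mu+\nu)-q(\mu)$. In degree $\nu-\gamma$ this gives
\[
d_{\nu-\gamma}\cdot\bigl(q(\mu+\nu-\gamma)-q(\mu+\nu)\bigr)=\sum_{0<\gamma'\le\gamma}\Bigl(d_{\nu-\gamma+\gamma'}\,\widehat\ell_{-\gamma'}-\bigl[\Omega_{-\gamma'},d_{\nu-\gamma+\gamma'}\bigr]\Bigr).
\]
By induction, $d$ is bounded by $a$.

Thus $J(v)$ is bounded by some $a$. If $J$ preserves $\cM$, then the components of $J(v)$ have polynomial coefficients. So their parts in $D(U)$ have order at most $a$. The heights of the weights of such operators on $U$ are bounded above. But the part in $D(U)$ of the component of degree $\nu-\gamma$ has the weight of $v$, minus the first component of $\nu$, plus $\gamma$. Since only finitely many $\nu$ occur, only finitely many components are nonzero.
\end{proof}

\subsection{Whittaker coinvariants of the universal module}
By \eqref{eq_dec} we may identify $\kappa(\cM_F)$ with $\AAA_F$, sending the class of $x^\nu$ to $x^\nu$. The center $\mf z$ then acts by left multiplication. Put $\cL_{\mf p}=\kappa(\cM_{\mf p})$.

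We first decompose $\cM_{\mf p}$. It is the direct sum of submodules indexed by the cosets of $\ZZ\Pi_0$ in $\Lambda$. Each of these splits further according to the central characters modulo $\mf p$. We call the resulting summands \emph{blocks}.

Suppose that different elements $\nu,\nu'$ belong to one block. Then some $w\in W$ takes $\mu+\nu$ to $\mu+\nu'$ along the hypersurface defined by $\mf p$. This forces $w$ to be a reflection $s_\beta$, with $\nu-\nu'=n(\nu)\beta$ and $\beta\in\Delta_0$. In particular, $\mf p$ is special. Thus a block is either a single module $\nabla_{P_{\mf p}}(\mu+\nu)$, or an extension
\begin{equation}\label{eq_block}
0\to\nabla_{P_{\mf p}}(\mu+\nu')\to\cB\to\nabla_{P_{\mf p}}(\mu+\nu)\to0,
\end{equation}
where $\mf p$ is special, $n(\nu)>0$ and $\nu'=\nu-n(\nu)\beta$. For special $\mf p$, every $\nu$ with $n(\nu)\ne0$ occurs in a block of the second kind. By Lemma~\ref{lem_Verma}(c), $\cL_{\mf p}$ is a free $P_{\mf p}$-module, so it embeds in $\AAA_F$. Put
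\[
\widetilde\cW=\{a\in\AAA_F\mid a\cL_{\mf p}\subset\cL_{\mf p}\text{ for all primes }\mf p\}.
\]

\begin{proposition}\label{prop_descent}
The functor $\kappa$ gives a bijection $E(V)\to\Hom_{\mf z}(K_V,\AAA_F)$. It maps $\Hom_G(V,D(X))$ onto $\Hom_{\mf z}(K_V,\widetilde\cW)$.
\end{proposition}

\begin{proof}
Both $\cM_F$ and $V\otimes\cM_F$ are direct sums of simple Verma modules over $F$. These have one-dimensional coinvariants and are distinguished by their central characters. So $\kappa$ is fully faithful on such sums, as a functor to $\mf z\otimes F$-modules. By faithfulness, a map commutes with the right action of the elements $x^\nu$ if and only if its image under $\kappa$ does. By Proposition~\ref{prop_Kostant}, $\kappa(V\otimes\cM_F)=K_V\otimes_{\mf z}\AAA_F$. This proves the first assertion.

We have $\cM=\bigcap_{\mf p}\cM_{\mf p}$. In view of Proposition~\ref{prop_operators}, it remains to show that $J$ maps $V\otimes\cM_{\mf p}$ to $\cM_{\mf p}$ if and only if $\kappa(J)$ maps $K_V\otimes_{\mf z}\cL_{\mf p}$ to $\cL_{\mf p}$. One implication is obvious. Assume that $\kappa(J)$ has the stated property, and let $\cB$ be a block.

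Since $\cB$ is finitely generated, there is a least $j\ge0$ with $\pi^jJ(V\otimes\cB)\subset\cM_{\mf p}$. Suppose $j>0$. Reducing $\pi^jJ$ modulo $\pi$, we get a nonzero map from $V\otimes\cB_k$ to a finite sum of blocks of $\cM_k$, and this map induces zero on coinvariants. Let $Q$ be its image. By Lemma~\ref{lem_Verma}(b), $\kappa(Q)\ne0$. By Lemma~\ref{lem_Verma}(a), $\kappa(Q)$ embeds in $\kappa(\cM_k)$. This is a contradiction, so $j=0$.
\end{proof}

To compute the lattices $\cL_{\mf p}$ we extend \eqref{eq_rank1} to the whole group $W_0$.

\begin{lemma}\label{lem_Gamma}
There is a subset $\cN^+\subset\cN$ with the following properties.

\textup{(a)} Each $W_0$-orbit in $\cN$ meets both $\cN^+$ and its complement.

\textup{(b)} Put $\Gamma_N=\prod_{\theta\in\cN^+}\Gamma(\theta+\half)$. Let $\mu=(\lambda,c)$, where $\lambda\in\mf X(T)$ is regular dominant and $c$ is general. Then, for all $w\in W_0$,
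\[
u_w(\lambda)\,x^0=\frac{\Gamma_N(\mu)}{\Gamma_N(w\mu)}\,x^{w\mu-\mu}\qquad\text{in }\cM_\mu .
\]
\end{lemma}

\begin{proof}
Let $\ZZ[\cN]$ be the free abelian group on $\cN$, on which $W_0$ acts by $\theta\mapsto\theta\circ w$. For $b\in\ZZ[\cN]$ put $\Gamma^b=\prod_\theta\Gamma(\theta+\half)^{b(\theta)}$. For $\alpha\in\Pi_0$ put $b_\alpha=[\theta_{i(\alpha)}]-[\theta_{i(\alpha)}\circ s_\alpha]$. To a reduced expression $w=s_{\alpha_l}\cdots s_{\alpha_1}$ assign
\[
b_w=\sum_jb_{\alpha_j}\circ(s_{\alpha_{j-1}}\cdots s_{\alpha_1}).
\]
By \eqref{eq_rank1}, $u_w(\lambda)x^0=\Gamma^{b_w}(\mu)\,x^{w\mu-\mu}$.

We claim that $b_w$ does not depend on the reduced expression. Since $u_w(\lambda)$ does not, it suffices to show that $\Gamma^b=1$ at all points $\mu$ as in (b) implies $b=0$. Choose $\lambda$ so that, for each $i$, the numbers $\zeta(\lambda)$ with $\zeta\in\cO_i$ are distinct. They differ by integers. Suppose that $b(c_i+\zeta)\ne0$ for some $\zeta$, and take such a $\zeta$ with $\zeta(\lambda)$ smallest. Along $c_i=-\zeta(\lambda)-\half$ only this factor of $\Gamma^b$ has a zero or a pole, which is a contradiction.

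We also have $b_\alpha+b_\alpha\circ s_\alpha=0$. So the Coxeter relations are respected, and $w\mapsto b_w$ is a $1$-cocycle. The first cohomology of a finite group with coefficients in a permutation lattice vanishes. Hence $b_w=e-e\circ w$ for some $e\in\ZZ[\cN]$.

Regard $e$ as a function on each orbit $\cO_i$, and normalize it to vanish at the antidominant element. Suppose that $\zeta\in\cO_i$ and $\alpha\in\Pi_0$ satisfy $\zeta(\alpha)>0$. Then $e(\zeta)-e(s_\alpha\zeta)$ equals $1$ if $\zeta=\eta_i$ and $i(\alpha)=i$, and it equals $0$ otherwise. Every $\zeta$ is joined to the antidominant element by a chain of such steps. The chain is strictly decreasing, so it passes through $\eta_i$ at most once. Therefore $e$ takes only the values $0$ and $1$. By the last assertion of Lemma~\ref{lem_xi}, $e(\eta_i)=1$. We take $\cN^+$ to be the support of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_descr}}]
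Put
\[
\Xi=\Gamma_N\Big/\prod_{\beta\in\Delta_+\setminus\Delta_0}\Gamma(1-\beta^\vee).
\]
The denominator is $W_0$-invariant. The ratios $\Xi(\mu+\nu)/\Xi(\mu)$ are rational functions. So $\iota(a)=\Xi a\,\Xi^{-1}$ is an automorphism of $\AAA_F$. It fixes $F$ and takes $x^\nu$ to $x^\nu\,\Xi(\mu+\nu)/\Xi(\mu)$. We will show that $\iota(\widetilde\cW)=\cW$. The theorem then follows from Proposition~\ref{prop_descent}; naturality and compatibility with products come from Proposition~\ref{prop_Kostant}.

We first compute $\iota(\cL_{\mf p})$ up to a common factor in $F^\times$. There are four cases.

\emph{Case 1: $\mf p$ is of type $\beta\notin\Delta_0$.} By Lemma~\ref{lem_Verma}(c), $\cL_{\mf p}$ is spanned by the elements $x^\nu$ with $n(\nu)\le0$ and $x^\nu\pi^{-1}$ with $n(\nu)>0$. The function $\Xi(\mu+\nu)$ has a simple zero along $\mf p$ if $n(\nu)>0$, and is a unit otherwise. So we get $\bigoplus x^\nu P_{\mf p}$.

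\emph{Case 2: some $\theta\in\cN^+$ is congruent modulo $\mf p$ to an element of $\half+\ZZ$.} Here $\cL_{\mf p}=\bigoplus x^\nu P_{\mf p}$. The function $\Xi(\mu+\nu)$ has a simple pole along $\mf p$ if the value of $\theta(\mu+\nu)$ there is negative, and is a unit otherwise. So we get the span of the elements $x^\nu\pi^{-1}$ for negative values and $x^\nu$ for positive values.

\emph{Case 3: $\mf p$ is special.} Consider a block \eqref{eq_block}, and put $n=n(\nu)$. By Lemma~\ref{lem_Verma}(c), $\kappa(\cB)$ has a basis
\[
x^{\nu'},\qquad(x^\nu-x^{\nu'}h)\pi^{-1}
\]
with $h\in P_{\mf p}$. The residue of $h$ is determined by the relation $x^\nu=x^{\nu'}h$ in $\kappa(\cB_k)$.

Along the hyperplane of $\mf p$, the vector $u_{\beta,n}x^\nu$ is singular. So it equals $x^{\nu'}h'$ for a polynomial $h'$, and the residue of $h$ is $h'/\psi(u_{\beta,n})$. We evaluate this ratio at the Zariski dense set of points used in \eqref{eq_sh}, with $c$ general. Lemma~\ref{lem_Gamma}(b), applied to $w$ and to $ws_\gamma$, gives
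\[
h\equiv\frac{\Gamma_N(\mu+\nu)}{\Gamma_N(\mu+\nu')}\equiv\frac{\Xi(\mu+\nu)}{\Xi(\mu+\nu')}\pmod\pi .
\]
The second congruence holds because $\mu+\nu'\equiv s_\beta(\mu+\nu)$ and the denominator of $\Xi$ is $W_0$-invariant. All ratios $\Xi(\mu+\nu)/\Xi(\mu)$ are units at $\mf p$. Hence $\iota(\cL_{\mf p})=\cT_{\mf p}$.

\emph{Case 4: all other primes.} We get $\bigoplus x^\nu P_{\mf p}$.

Next we show that an element $a=\sum x^\gamma a_\gamma$ preserving all the modules $\cT_{\mf p}$ is $W_0$-invariant. Fix $\beta\in\Pi_0$ and put $s=s_\beta$. Let $\mf p$ be defined by $\beta^\vee=n$, where $n$ is so large that all $a_\gamma$ are regular along $\beta^\vee=\pm n$, and $n>|\beta^\vee(\gamma)|$ whenever $a_\gamma\ne0$. Modulo $\pi\cT_{\mf p}$ we have $x^\gamma\equiv x^{s\gamma-n\beta}$, and so
\[
0\equiv a\,(x^0-x^{-n\beta})\equiv\sum_\gamma x^{s\gamma-n\beta}\bigl(a_\gamma(\mu)-a_{s\gamma}(s\mu)\bigr).
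\]
The elements $x^\nu$ with $n(\nu)<0$ are independent modulo $\pi\cT_{\mf p}$. Therefore $a_\gamma(\mu)=a_{s\gamma}(s\mu)$ on the hyperplane $\beta^\vee=n$. This holds for all large $n$, so it holds identically.

It remains to compare Cases 1, 2 and 4 with condition (ii) of Definition~\ref{dfn_W}. Cases 1 and 4 say that all $a_\gamma$ are regular at the primes in question. These include the hyperplanes $\theta\in\half+\ZZ$ with $\theta\in\cN\setminus\cN^+$. Case 2 says the following for $\theta\in\cN^+$ and $j\in\half+\ZZ$. The order of $a_\gamma$ along $\theta=j$ is at least $1$ if $j<0<j+\theta(\gamma)$, at least $-1$ if $j+\theta(\gamma)<0<j$, and at least $0$ otherwise.

Now let $a$ be $W_0$-invariant. By Lemma~\ref{lem_Gamma}(a), both kinds of conditions then apply to every $\theta\in\cN$. Together they say that the order is at least $1$ if $j<0<j+\theta(\gamma)$, and at least $0$ otherwise. This is condition (ii).
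\end{proof}

\subsection{Construction of isomorphisms}
We have $D(X)=\bigoplus_VV\otimes\Hom_G(V,D(X))$, where $V$ runs over the simple modules. By Theorem~\ref{thm_descr}, an algebra isomorphism $\cW\to\cW'$ that is the identity on $\mf z$ therefore induces an algebra isomorphism $D(X)\to D(X')$. The latter is the identity on $\mf g$, since the map $\mf g\to D(X)$ corresponds to the composite $K_{\mf g}\to\mf z\to\cW$.

Let $(w,\sigma,\varepsilon)$ be an equivalence from $N$ to $N'$. Define $\Upsilon\colon\EE\to\EE'$ by
\begin{equation}\label{eq_Ups}
\Upsilon(\lambda,c)=(w\lambda,c'),\qquad c'_{\sigma(i)}=\varepsilon_ic_i .
\end{equation}
It carries $\Lambda$ to $\Lambda'$ and $\Delta_0$ to $\Delta_0'$. It carries $\cN$ to a set $\cN''$ that is obtained from $\cN'$ by changing the signs of some $W_0'$-orbits. So $\Upsilon$ induces an isomorphism $\cW(\Delta_0,\cN)\to\cW(\Delta_0',\cN'')$, and this isomorphism is the identity on $\mf z=\CC[\mf t^*]^W$.

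Put $g=\prod\Gamma(\theta+\half)$, where $\theta$ runs over $\cN''\setminus\cN'$. The automorphism $a\mapsto g^{-1}ag$ multiplies $a_\nu$ by $g(\mu)/g(\mu+\nu)$. The function $g$ is $W_0'$-invariant and has no zeros or poles along special primes. Hence this automorphism preserves invariance and all the modules $\cT_{\mf p}$. Moreover, the functional equation of $\Gamma$ gives
\[
d''_\nu\cdot\frac{g(\mu)}{g(\mu+\nu)}=\pm d'_\nu .
\]
So it maps $\cW(\Delta_0',\cN'')$ onto $\cW(\Delta_0',\cN')$.

The composite isomorphism $\cW\to\cW'$ acts on $P^{W_0}$ through $\Upsilon$. In particular, it maps $\mf a+\CC$ onto $\mf a'+\CC$. We have shown that \emph{every equivalence is realized by an admissible isomorphism}.

\subsection{Classification of isomorphisms}
Put $Z=P^{W_0}$. Using Proposition~\ref{prop_descent} and the automorphism $\iota$, we identify $E(V,\nu)$ with $\Hom_{\mf z}(K_V,x^\nu F)$. Put
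\[
E_\nu=\bigoplus_VV\otimes E(V,\nu),\qquad E=\bigoplus_{\nu\in\Lambda}E_\nu .
\]
Then $E$ is an algebra containing $D(X)$ and $F$. It depends only on $\Lambda$ and on the map $\EE\to\mf t^*/W$. The bimodule $E_\nu$ is isomorphic to the one in Proposition~\ref{prop_BG}. For $p\in F$ and $a\in E_\nu$ we have $p\,a=a\,p(\mu+\nu)$. Also $E_\nu E_{\nu'}\ne0$, since the summands of \eqref{eq_dec} are simple.

\begin{lemma}\label{lem_local}
\textup{(a)} The centralizer of $\mf g+\mf a$ in $D(X)$ is $Z$.

\textup{(b)} For every non-special prime $\mf p$,
\[
\Hom_G(V,D(X))\otimes_ZP_{\mf p}=\bigoplus_\nu\Hom_{\mf z}(K_V,x^\nu P_{\mf p})\,d_\nu .
\]
In particular, $D(X)\otimes_ZF=E$.
\end{lemma}

\begin{proof}
First note that every $W_0$-invariant element $a$ of $\AAA$ satisfies condition (i). Indeed, let $\nu'=\nu-n(\nu)\beta$. Modulo $\pi\bigoplus x^\gamma P_{\mf p}$ we have
\[
a\,(x^\nu-x^{\nu'})\equiv\sum_\gamma\bigl(x^{\nu+\gamma}-x^{\nu'+s_\beta\gamma}\bigr)a_\gamma(\mu+\nu),
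\]
and each difference on the right lies in $\pi\cT_{\mf p}$.

(a) By Theorem~\ref{thm_descr}, this centralizer is the centralizer of $\mf z$ and $\mf a$ in $\cW$, that is, $F\cap\cW$. Since $x^0\notin\pi\cT_{\mf p}$, the elements of $F\cap\cW$ have no poles. Conversely, $Z\subset\cW$ by the preceding remark.

(b) The left side embeds in $E(V)$ by Galois descent, because $P$ is free over $Z$. It lies in the right side by condition (ii).

The right side is spanned by the elements $b\in\Hom_{\mf z}(K_V,x^\nu P)d_\nu$. Let $\{p_j\}$ be a basis of $P$ over $Z$. The averages $\sum_{w\in W_0}w(b)\,w(p_j)$ take values in $\cW$, again by the preceding remark. The matrix $(w(p_j))$ is invertible away from the hyperplanes $\beta^\vee=0$ with $\beta\in\Delta_0$. So it is invertible over $P_{\mf p}$, and $b$ is a $P_{\mf p}$-linear combination of these averages.
\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{thm_iso}} and~\textup{\ref{thm_aut}}]
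Let $\Phi\colon D(X)\to D(X')$ be an admissible isomorphism.

\emph{Step 1.} By Lemma~\ref{lem_local}(a), $\Phi$ maps $Z$ onto $Z'$, and it is the identity on $\mf z$. The integral closure of $\mf z$ in $Z$ is $\CC[\mf t^*]^{W_0}$. By Galois theory, $\Phi$ acts on this subalgebra through an element $w\in W$ with $wW_0w^{-1}=W_0'$. Thus $w\Delta_0=\Delta_0'$. The functions $\Phi^{-1}(c_j')$ are $W_0$-invariant and affine. Hence $\Phi|_Z$ is induced by an affine isomorphism $\Upsilon\colon\EE\to\EE'$ whose first component is $w\lambda$. This map is unique up to $W_0$.

We use $\Upsilon$ to identify $\EE'$ with $\EE$. Then $\Phi$ is the identity on $Z$, the special primes of $N$ and $N'$ coincide, and $\cN'$ becomes a set of affine functions on $\EE$.

\emph{Step 2.} By Lemma~\ref{lem_local}(b), $\Phi$ extends to a right $F$-linear bijection $E\to E'$. It commutes with the left action of $Z$. The spaces $E_\nu$ are the eigenspaces of this action, with the distinct eigenvalues $z\mapsto z(\mu+\nu)$. Hence $\Lambda=\Lambda'$, $E=E'$ and $\Phi(E_\nu)=E_\nu$.

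It follows that $\Phi$ is left $F$-linear as well, and so it is an algebra automorphism of $E$. By Proposition~\ref{prop_BG}, it acts on $E_\nu$ as right multiplication by some $g_\nu\in F^\times$. Since $E_\nu E_{\nu'}\ne0$,
\begin{equation}\label{eq_cocycle}
g_{\nu+\nu'}(\mu)=g_\nu(\mu+\nu')\,g_{\nu'}(\mu),\qquad g_0=1 .
\end{equation}

\emph{Step 3.} By Lemma~\ref{lem_local}(b), $g_\nu$ and $d'_\nu/d_\nu$ have the same order at every non-special prime. Apply \eqref{eq_cocycle} to the pair $-\nu,\nu$. We find that the polynomials
\[
d_\nu(\mu)\,d_{-\nu}(\mu+\nu)\qquad\text{and}\qquad d'_\nu(\mu)\,d'_{-\nu}(\mu+\nu)
\]
are proportional. The zeros of the first one are the hyperplanes $\theta=j$, where $\theta\in\cN$, $j\in\half+\ZZ$, and the numbers $j$ and $j+\theta(\nu)$ have opposite signs. The second one is described in the same way by $\cN'$.

Given $\theta\in\cN$, choose $\nu$ with $\theta(\nu)=1$. The first polynomial has exactly one zero parallel to $\theta=0$, namely $\theta=-\half$. Therefore some $\theta'\in\cN'$ has linear part $\pm\theta$, and the position of the zero forces $\theta'=\pm\theta$. By symmetry, $\cN\cup-\cN=\cN'\cup-\cN'$.

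Hence each $W_0$-orbit in $\cN'$ coincides, up to sign, with an orbit in $\cN$. The average of the $i$th orbit in $\cN$ is $c_i$. So $\Upsilon$ has the form \eqref{eq_Ups} for an equivalence from $N$ to $N'$. Together with the construction in the previous subsection, this proves Theorem~\ref{thm_iso}. For $N=N'$ it gives a surjective homomorphism $\Aut D(X)\to\mf W(N)$, which sends $\Phi$ to the class of $\Upsilon$.

\emph{Step 4.} Let $\Phi$ lie in the kernel, so that we may take $\Upsilon$ to be the identity. For each $j\in\ZZ$, the automorphism $\Phi^j$ multiplies $E_\nu$ by $g_\nu^j$. By Definition~\ref{dfn_W}, the coefficients of elements of $\cW$ have poles of order at most one at every prime. Some element of $D(X)$ has a nonzero component in $E_\nu$. Hence $g_\nu$ has neither zeros nor poles, so it is a constant.

By \eqref{eq_cocycle}, $\nu\mapsto g_\nu$ is a character of $\Lambda$. It is $W_0$-invariant, because $\Phi$ preserves $D(X)$ and the elements of $\cW$ are invariant. Since $G$ is simply connected, $\alpha^\vee(\Lambda)=\ZZ$ for $\alpha\in\Pi_0$. So invariance means that $g_\alpha=1$ for all $\alpha\in\Pi_0$.

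By \eqref{eq_A}, these characters are precisely the elements of $A$. An element of $A$ acts on $E_\nu$ by the value of its character at $\nu$. Thus $A$ acts faithfully on $D(X)$ and is the whole kernel. This proves Theorem~\ref{thm_aut}.
\end{proof}

\end{document}
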